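\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ass}[1]{(\!|#1|\!)}
\newcommand{\con}{\mathrel{\dot{\to}}}
\newcommand{\bis}{\mathrel{\dot{\sim}}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\rn}{\mathrm{r}}
\newcommand{\hole}{\square}
\newcommand{\cm}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\val}[1]{\lfloor #1\rfloor}
\newcommand{\pl}{\,|\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cas}[2]{\mathbf{case}\;#1:#2}
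\newcommand{\ifth}[2]{\mathbf{if}\;#1\;\mathbf{then}\;#2}
\newcommand{\rl}[1]{\textup{\textsc{#1}}}

\title[Psi-calculi without requisites]{Psi-calculi without requisites:\\
congruence for every logic, and exact conditions for the structural laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bengtson, Johansson, Parrow and Victor proved the congruence and structural
properties of bisimilarity in psi-calculi under six requisites on the logic.
\AA man Pohjola removed the two that concern channels. We remove the other four.
For arbitrary equivariant composition, entailment and connectivity we define a
semantics and a bisimilarity, conservative over both earlier versions, for which
the congruence theorem and eight of the ten structural laws hold. For each of the
other two laws we give a necessary and sufficient condition.

We also determine when the whole theorem holds with the earlier definitions
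unchanged. If congruent agents are to have equivalent frames, the exact condition
on assertions consists of four independent equations, which together are strictly
weaker than the four requisites. Finally, for image-finite agents in calculi that
can always pass names, our bisimilarity is the coarsest refinement of ordinary
bisimilarity that is preserved by parallel composition.
\end{abstract}

\maketitle

\section{Introduction}

A psi-calculus is a pi-calculus in which the data, and a logic about the data, are
parameters. Agents contain assertions. The assertions of parallel agents are
combined by an operator $\otimes$, and the result decides which conditions hold
and which channels are connected. The framework is due to Bengtson, Johansson,
Parrow and Victor~\cite{BJPV}. Their main theorem says that bisimilarity is
preserved by the operators, that its closure under substitutions is a congruence,
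and that this congruence obeys ten structural laws
\cite[Theorems 5.5, 5.7 and 5.8]{BJPV}. It assumes six requisites. Two of them make
connectivity symmetric and transitive. The other four make the assertions, modulo
logical equivalence, an abelian monoid. Finding minimal requisites is a stated aim
of that paper, which argues that all six are needed.

\AA man Pohjola~\cite{AP} showed that the two channel requisites can be avoided by
a change of transition rules. The other four are still assumed in his work and in
sorted psi-calculi~\cite{Sorted}, and we know of no version of the theorem without
them. They exclude some simple logics, such as declarations that shadow each
other, nested averages, and even counting votes against a quorum.

Our contribution is to settle what these requisites are needed for. The congruence
theorem needs none of them, and neither do eight of the ten laws. Parallel
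composition is commutative, or associative, exactly when $\otimes$ is so in every
context. These results use a semantics and a bisimilarity that agree with the
earlier ones whenever the earlier requisites hold. For the earlier definitions
themselves we find the exact requisites on assertions. Compositionality can be
weakened to a single equation, and the resulting four equations are necessary for
\emph{any} equivalence that respects frames and satisfies the theorem.

The main idea is that an environment should record where the agent stands. In
\cite{BJPV,AP} an environment is one assertion, which grows by composition on the
right. For us it is a formal product of assertions with a hole, and it may grow at
any position. We show that this demand is not excessive: under the hypotheses of
Theorem~\ref{thm:coarsest}, every distinction it makes is made by one parallel
context fixed in advance.

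Several devices are borrowed. As in~\cite{AP}, a label carries the subject of the
intended partner, and connectivity is tested directly between two prefixes.
Conditions are collected first and evaluated later, as in symbolic
semantics~\cite{HL,JVP}. The word commitment is Milner's~\cite{Milner}, and
bisimulation relative to an environment goes back to Larsen~\cite{Larsen}. Our
candidate relation for parallel composition generalises the one in~\cite{BJPV}.

Section~\ref{sec:def} gives the syntax and semantics. Section~\ref{sec:related}
introduces the four equations and compares our transitions with the earlier ones.
Section~\ref{sec:bisim} defines bisimilarity and proves its algebraic properties.
Section~\ref{sec:opt} contains the two optimality results, and
Section~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:def}

\subsection{Parameters and agents}

We work with nominal sets~\cite{Pitts}. Every element $X$ has a finite support
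$\n(X)$, and $a\fr X$ means $a\notin\n(X)$. The notation extends to sets and
sequences on both sides. A name is \emph{new} if it is fresh for everything
mentioned so far.

\begin{definition}[Parameters]\label{def:par}
A \emph{psi-calculus} consists of nominal sets $\mathbf T$ of terms $K,L,M,N$,
$\mathbf C$ of conditions $\varphi$ and $\mathbf A$ of assertions $\Psi$, with
equivariant connectivity, composition, unit and entailment
\[
{\con}:\mathbf T\times\mathbf T\to\mathbf C,\qquad
\otimes:\mathbf A\times\mathbf A\to\mathbf A,\qquad
\one\in\mathbf A,\qquad
{\vdash}\subseteq\mathbf A\times\mathbf C .
\]
Each of the three sets has an equivariant substitution $[\tilde x:=\tilde L]$ of
terms for distinct names, satisfying the two laws of~\cite{BJPV}:
\begin{itemize}
\item[(S1)] if $\tilde x\subseteq\n(X)$ then
  $\n(\tilde L)\subseteq\n(X[\tilde x:=\tilde L])$;
\item[(S2)] if $\tilde y\fr X,\tilde x$ then
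  $X[\tilde x:=\tilde L]=((\tilde y\;\tilde x)\cdot X)[\tilde y:=\tilde L]$.
\end{itemize}
\end{definition}

Equivariance and (S2), applied with two disjoint choices of $\tilde y$, give
\begin{equation}\label{eq:supp}
\n(X[\tilde x:=\tilde L])\subseteq(\n(X)\setminus\tilde x)\cup\n(\tilde L).
\end{equation}
Write $\Psi\simeq\Psi'$ if the two assertions entail the same conditions. The
requisites of \cite[Definition 2.3]{BJPV} are the following.
\emph{None of them is assumed unless we say so.}
\[
\begin{array}{ll}
\text{Channel Symmetry} & \Psi\vdash M\con K \text{ implies } \Psi\vdash K\con M\\
\text{Channel Transitivity} & \Psi\vdash M\con K \text{ and } \Psi\vdash K\con L
   \text{ imply } \Psi\vdash M\con L\\
\text{Compositionality} & \Psi_1\simeq\Psi_2 \text{ implies }
   \Psi_1\otimes\Psi_3\simeq\Psi_2\otimes\Psi_3\\
\text{Identity} & \Psi\otimes\one\simeq\Psi\\
\text{Associativity} & (\Psi_1\otimes\Psi_2)\otimes\Psi_3\simeq
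   \Psi_1\otimes(\Psi_2\otimes\Psi_3)\\
\text{Commutativity} & \Psi_1\otimes\Psi_2\simeq\Psi_2\otimes\Psi_1
\end{array}
\]

\begin{definition}[Agents]
The \emph{agents} $P,Q,R$ have the forms
\[
\nil,\quad \overline M N.P,\quad \underline M(\lambda\tilde x)N.P,\quad
\cas{\tilde\varphi}{\tilde P},\quad (\nu a)P,\quad P\pl Q,\quad {!P},\quad
\ass\Psi .
\]
An input binds $\tilde x$ in $N$ and $P$, a restriction binds $a$, and alpha
variants are identified. An agent is \emph{guarded} if each $\ass\Psi$ in it lies
under a prefix. The branches of a case and the body of a replication must be
guarded.
\end{definition}

Substitution extends to agents, avoiding capture, and \eqref{eq:supp} holds for
agents too. Since substitution can invalidate the usual requirement
$\tilde x\subseteq\n(N)$ on an input, we treat it as a side condition of the input
rule, also in the earlier semantics. A case with one branch is written
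$\ifth{\varphi}{P}$. A \emph{component} is an agent that is neither a parallel
composition nor a restriction. An agent is \emph{flat} if it is built from
components by parallel composition.

We also recall the \emph{frame} $\F(P)=(\nu\tilde b_P)\Psi_P$ of~\cite{BJPV}. It is
$\Psi$ for $\ass\Psi$ and $\one$ for every other component. Further,
$\F((\nu a)P)=(\nu a)\F(P)$ and
$\F(P\pl Q)=(\nu\tilde b_P\tilde b_Q)(\Psi_P\otimes\Psi_Q)$, with binders chosen
apart. The frame entails $\varphi$ if $\Psi_P\vdash\varphi$ when
$\tilde b_P\fr\varphi$. Frames that entail the same conditions are
\emph{equivalent}.

\subsection{Products and environments}

\begin{definition}[Products, environments, extension]
A \emph{product} $S,T$ is either the empty product $\epsilon$ or a finite ordered
binary tree whose leaves are labelled by assertions. We write $S\cdot T$ for the
tree with subtrees $S$ and $T$, and put $S\cdot\epsilon=\epsilon\cdot S=S$. The
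\emph{value} $\val S\in\mathbf A$ is obtained by reading each inner node as
$\otimes$, with $\val\epsilon=\one$. We write $S\vdash\varphi$ for
$\val S\vdash\varphi$.

An \emph{environment} $E,F$ is such a tree in which exactly one leaf is instead the
hole $\hole$. Filling the hole gives a product $E[S]$ or an environment $E[F]$. We
write $E\sqsubseteq E'$, and say that $E'$ \emph{extends} $E$, if $E$ is obtained
from $E'$ by replacing some assertion leaves by $\epsilon$. Extension of products
is defined in the same way.
\end{definition}

Thus an extension adds leaves one at a time, each by replacing a subtree $T$ with
$T\cdot\Psi$ or $\Psi\cdot T$. The relation $\sqsubseteq$ is a preorder, and both
$\cdot$ and hole filling are monotone. Every product extends $\epsilon$ and every
environment extends $\hole$.

\subsection{Operational semantics}

The semantics has an inductive part that does not consult the logic, followed by
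one step that does. A \emph{move} $\mu$ is $\tau$, an output $\overline MN$, an
input $\underline MN$, or the idle move $\iota$. Here $M$ is the subject and $N$
the object. The \emph{received names} $\rn(\mu)$ are $\n(N)$ for an input, and
there are none otherwise.

\begin{definition}[Commitments]
A \emph{commitment} has the form $(\nu B)\cm{S,\Gamma,\mu,P'}$, where $\Gamma$ is a
finite set of conditions and the finite set of names $B$ binds in all four entries.
Commitments are identified up to renaming of bound names and insertion or deletion
of bound names that do not occur. The relation $\succ$ between agents and
commitments is defined in Table~\ref{tab:rules}.
\end{definition}

\begin{table}[t]
\begin{gather*}
\rl{Ass}\;\;\ass\Psi\succ\cm{\Psi,\emptyset,\iota,\ass\Psi}
\qquad
\rl{Idle}\;\;P\succ\cm{\epsilon,\emptyset,\iota,P}\quad
 \text{for every other component }P\\[1.5ex]
\rl{Out}\;\;\overline MN.P\succ\cm{\epsilon,\emptyset,\overline MN,P}\\[1.5ex]
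\rl{In}\;\;\underline M(\lambda\tilde x)N.P\succ
 \cm{\epsilon,\emptyset,\underline M\,N[\tilde x:=\tilde L],P[\tilde x:=\tilde L]}
 \quad\text{if }\tilde x\subseteq\n(N)\\[1.5ex]
\rl{Case}\;\frac{P_i\succ(\nu B)\cm{S,\Gamma,\mu,P'}\qquad\mu\neq\iota}
 {\cas{\tilde\varphi}{\tilde P}\succ(\nu B)\cm{S,\Gamma\cup\{\varphi_i\},\mu,P'}}
\qquad
\rl{Rep}\;\frac{P\pl{!P}\succ(\nu B)\cm{S,\Gamma,\mu,P'}\quad\mu\neq\iota}
 {!P\succ(\nu B)\cm{S,\Gamma,\mu,P'}}\\[1.5ex]
\rl{Res}\;\frac{P\succ(\nu B)\cm{S,\Gamma,\mu,P'}\qquad a\notin B\cup\rn(\mu)}
 {(\nu a)P\succ(\nu B\cup\{a\})\cm{S,\Gamma,\mu,P'}}\\[1.5ex]
\rl{Par}\;\frac{P\succ(\nu B)\cm{S,\Gamma,\mu,P'}\qquad
 Q\succ(\nu B')\cm{T,\emptyset,\iota,Q'}\qquad B'\cap\rn(\mu)=\emptyset}
 {P\pl Q\succ(\nu B\cup B')\cm{S\cdot T,\Gamma,\mu,P'\pl Q'}}\\[1.5ex]
\rl{Com}\;\frac{P\succ(\nu B)\cm{S,\Gamma,\overline MN,P'}\qquad
 Q\succ(\nu B')\cm{T,\Delta,\underline KN,Q'}}
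 {P\pl Q\succ(\nu B\cup B')
  \cm{S\cdot T,\Gamma\cup\Delta\cup\{M\con K\},\tau,P'\pl Q'}}
\end{gather*}
\caption{Commitments. The sets $B$ and $B'$ are disjoint and fresh for the agent in
the conclusion. \rl{Par} and \rl{Com} also have versions in which $P$ and $Q$
exchange roles; these too conclude with $S\cdot T$ and $P'\pl Q'$.}
\label{tab:rules}
\end{table}

The relation $\succ$ is equivariant, and by (S2) the rule \rl{In} does not depend on
the choice of $\tilde x$. Every agent has exactly one idle commitment, written
$(\nu A)\cm{S_P,\emptyset,\iota,P^\circ}$. Here $A$ collects the top-level
restrictions of $P$, the flat agent $P^\circ$ is what remains when they are erased,
and $S_P$ is the product of its unguarded assertions. We always choose $A$ fresh.
If $P$ is guarded then $S_P=\epsilon$.

\begin{lemma}\label{lem:basic}
Let $P\succ(\nu B)\cm{S,\Gamma,\mu,P'}$.
\begin{enumerate}
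\item $B\cap\rn(\mu)=\emptyset$. The names of $S$, of $\Gamma$, of the subject of
$\mu$ and of an output object lie in $\n(P)\cup B$. The names of $P'$ lie in
$\n(P)\cup B\cup\rn(\mu)$.
\item $(\nu B)S=(\nu A)S_P$, up to renaming and unused binders.
\item $S\sqsubseteq S_{P'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the derivation. For (1), the case \rl{In} uses \eqref{eq:supp} and
(S1), and in \rl{Com} the received names are those of the output object. For (2),
the agents in the premises of \rl{Case} and \rl{Rep} are guarded, so $S=\epsilon$
there. For (3), each axiom has $S=\epsilon$ or $S=S_{P'}$, the rules \rl{Case},
\rl{Rep} and \rl{Res} change neither $S$ nor $P'$, and $\cdot$ is monotone.
\end{proof}

Write $P\equiv Q$ if $P$ and $Q$ have the same commitments. This implies
$\n(P)=\n(Q)$, since the idle commitment of $P$ has support $\n(P)$.

\begin{lemma}[Scope]\label{lem:scope}
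The relation $\equiv$ is preserved by parallel composition and restriction. We have
$(\nu a)(\nu b)P\equiv(\nu b)(\nu a)P$, and if $a\fr P$ then
\[
(\nu a)P\equiv P,\qquad P\pl(\nu a)Q\equiv(\nu a)(P\pl Q),\qquad
(\nu a)Q\pl P\equiv(\nu a)(Q\pl P).
\]
Consequently $P\equiv(\nu A)P^\circ$.
\end{lemma}

\begin{proof}
The rules \rl{Res}, \rl{Par} and \rl{Com} depend only on the commitments and
supports of the operands. For the laws, fix a commitment of either side. By
equivariance we may take the restricted names fresh for it. Two applications of
\rl{Res} commute, and if $a\fr P$ then \rl{Res} adds an unused binder. For scope
extension we exchange \rl{Res} with \rl{Par} or \rl{Com}. In \rl{Par}, both orders
ask that $a$ is not received. In \rl{Com} with $Q$ sending, \rl{Res} imposes nothing
on the move. In \rl{Com} with $P$ sending, Lemma~\ref{lem:basic}(1) shows that $a$
is fresh for the object, so \rl{Res} applies to the input of $Q$. The last claim
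follows by induction on $P$.
\end{proof}

We may therefore write $(\nu B)P$ for a set $B$, in any order. A \emph{shape} $s$ is
an expression built from $\nil$, parallel composition and variables
$X_1,\dots,X_n$, each variable occurring exactly once. It can be applied to agents,
giving $s(\tilde P)$. It can also be applied to products, giving $s(\tilde S)$, by
reading $\nil$ as $\epsilon$ and parallel composition as~$\cdot$.

Say that moves $\mu_1,\dots,\mu_n$ \emph{combine} to $(\mu,\Gamma_0)$ in the
following two cases. Either at most one is not idle, $\mu$ is that move (or $\iota$
if there is none), and $\Gamma_0=\emptyset$. Or exactly two are not idle, they are
$\overline MN$ and $\underline KN$, and $\mu=\tau$, $\Gamma_0=\{M\con K\}$.

\begin{lemma}[Assembly]\label{lem:assembly}
The commitments of $s(\tilde P)$ are exactly those of the form
\[
\textstyle(\nu\bigcup_iB_i)
\cm{s(\tilde S),\;\Gamma_0\cup\bigcup_i\Gamma_i,\;\mu,\;s(\tilde P')},
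\]
where $P_i\succ(\nu B_i)\cm{S_i,\Gamma_i,\mu_i,P_i'}$ for $1\le i\le n$, the
$\mu_i$ combine to $(\mu,\Gamma_0)$, and the $B_i$ are pairwise disjoint and fresh
for $\tilde P$ and $\rn(\mu)$.
\end{lemma}

\begin{proof}
By induction on $s$. In a communication, \rl{Com} is used at the node that separates
sender from receiver, and \rl{Par} at all other nodes. The side condition of
\rl{Par} holds on the receiver's side because, if $P_i$ sends $N$, then
$\n(N)\subseteq\n(P_i)\cup B_i$.
\end{proof}

\begin{definition}[Transitions]\label{def:trans}
We write $E\rhd P\vdash\varphi$ if $E[S_P]\vdash\varphi$, where $A\fr E,\varphi$.
There is a \emph{transition} $E\rhd P\tr\alpha(\nu B\setminus\bn(\alpha))P'$
whenever $P\succ(\nu B)\cm{S,\Gamma,\mu,P'}$ with $B\fr E,P$, the product $E[S]$
entails every condition in $\Gamma$, and one of the following holds.
\begin{enumerate}
\item $\mu=\tau$ and $\alpha=\tau$.
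\item $\mu=\underline MN$ and $\alpha=\underline KN$, where $B\fr K$ and
  $E[S]\vdash K\con M$.
\item $\mu=\overline MN$ and $\alpha=\overline K(\nu D)N$, where $D=B\cap\n(N)$,
  $B\fr K$ and $E[S]\vdash M\con K$.
\end{enumerate}
The set $\bn(\alpha)$ of \emph{extruded} names is $D$ in case (3) and empty
otherwise.
\end{definition}

By equivariance, the choice of $A$ is immaterial, and extruded names can be
replaced by new ones. Agents related by $\equiv$ have the same entailments and
transitions.

\subsection{Illustrative examples}\label{sec:examples}

In these examples the terms are names. First let assertions be words of names under
concatenation, and let $\Psi\vdash a\con b$ if $b$ immediately follows $a$ somewhere
in $\Psi$. This models stations along a one-way line. If $R$ is guarded, then $a$
can send to $b$ in $(\ass a\pl R)\pl\ass b$. When $R$ releases $\ass c$, the new
station is inserted between them. Both channel requisites fail, as do
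Compositionality and Commutativity.

In the next two examples every $M\con K$ is a condition $\top$ that is always
entailed. Let assertions be rational numbers, let $x\otimes y=(x+y)/2$ and
$\one=0$, and let the other conditions compare the value with a threshold. A
subsystem then has one vote however many parts it has. Identity and Associativity
fail.

Finally, let assertions be natural numbers under addition with $\one=0$, and let the
only other condition be a \emph{quorum}, entailed by the numbers $\geq 2$. Then
$0\simeq1$ but $0+1\not\simeq1+1$. Compositionality fails and the other five
requisites hold.

\section{Requisites and related calculi}\label{sec:related}

\subsection{Four equations}

In this subsection $x,y,z,w$ range over assertions and $xy$ abbreviates
$x\otimes y$.

\begin{definition}
A psi-calculus is \emph{balanced} if it satisfies Identity, Associativity,
Commutativity and
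\[
\text{Interchange:}\qquad (xy)(zw)\simeq(xz)(yw).
\]
Two assertions are \emph{contextually equivalent}, written $x\cong y$, if $E[x]$ and
$E[y]$ entail the same conditions for all environments $E$.
\end{definition}

The relation $\cong$ is contained in $\simeq$ and is preserved by $\otimes$. The
requisites of~\cite{BJPV} imply Interchange. The quorum example is balanced, so the
converse fails. Without Compositionality the four equations may be applied only at
the root of an expression, but this turns out to be enough. The argument is akin to
the generation of Thompson's groups by rearrangements near the root of a tree;
see~\cite{Dehornoy}.

\begin{proposition}\label{prop:balanced}
A psi-calculus is balanced iff $(\mathbf A/{\cong},\otimes,\one)$ is an abelian
monoid.
\end{proposition}

\begin{proof}
The four equations hold in every abelian monoid. Conversely, assume them.
Associativity and Commutativity give
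\[
(xy)w\simeq x(yw)\qquad\text{and}\qquad (yx)w\simeq w(yx)\simeq(wy)x\simeq x(wy).
\]
If $E\neq\hole$, Commutativity puts the hole in the left subtree, and these two
steps then move it towards the root. So there is a $w$, depending only on $E$, with
$\val{E[x]}\simeq xw$ for all $x$. Hence $x\cong y$ holds as soon as $x\simeq y$ and
$xw\simeq yw$ for all $w$.

Now $\one x\simeq x\one\simeq x$ and $(\one x)w\simeq\one(xw)\simeq xw$, so
$\one x\cong x$. Using this and Interchange,
\[
(xy)w\simeq x(yw)\simeq(\one x)(yw)\simeq(\one y)(xw)\simeq y(xw)\simeq(yx)w ,
\]
so $xy\cong yx$. Using this in turn,
\[
((xy)z)w\simeq(xy)(zw)\simeq(yx)(zw)\simeq(yz)(xw)\simeq((yz)x)w\simeq(x(yz))w ,
\]
so $(xy)z\cong x(yz)$.
\end{proof}

\subsection{The earlier semantics}

In the \emph{original semantics} \cite[Table 1]{BJPV} a transition
$\Psi\rhd P\tr\alpha P'$ has an assertion on the left. A prefix with subject $M$
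fires with any label subject $K$ such that $\Psi\vdash M\con K$. The rule \rl{Case}
tests its guard against $\Psi$, and \rl{Rep} unfolds $!P$ to $P\pl{!P}$. The rules
\rl{Scope} and \rl{Open} keep or extrude a restricted name, which must be fresh for
$\Psi$, the label subject and any input object. The rule \rl{Par} derives a
transition of $P\pl Q$ under $\Psi$ from one of $P$ under $\Psi_Q\otimes\Psi$, where
$\tilde b_Q\fr\Psi,P,\alpha$ and $\bn(\alpha)\fr Q$. The rule \rl{Com} is
\[
\frac{\Psi_Q\otimes\Psi\rhd P\tr{\overline M(\nu\tilde a)N}P'\qquad
\Psi_P\otimes\Psi\rhd Q\tr{\underline KN}Q'\qquad
\Psi\otimes\Psi_P\otimes\Psi_Q\vdash M\con K}
{\Psi\rhd P\pl Q\tr\tau(\nu\tilde a)(P'\pl Q')}
\]
where $\tilde a\fr Q$, $\tilde b_P\fr\Psi,\tilde b_Q,P,Q,M$ and
$\tilde b_Q\fr\Psi,P,Q,K$. The last two rules have symmetric versions.

The \emph{provenance semantics} \cite[Table 1]{AP} differs in three ways. An input
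prefix tests $K\con M$. A visible transition carries a provenance, which is the
subject of the acting prefix under the frame binders and the binders met below case
and replication. And \rl{Com}, instead of its third premise, requires each label
subject to be the provenance of the other transition. We read that rule with the
usual convention that the binders of the two provenances are distinct and fresh for
$\Psi$, $P$ and $Q$.

\begin{proposition}\label{prop:trans}
In a balanced psi-calculus, the transitions of $P$ in the environment
$\Psi\cdot\hole$ are those of the provenance semantics under $\Psi$, up to $\equiv$
on derivatives and the choice and order of extruded names. If Channel Symmetry and
Transitivity hold, the same is true of the original semantics.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:balanced} we may permute and rebracket factors and drop
units. Fix a representation $(\nu\tilde b_P)\Psi_P$ of $\F(P)$ whose binders are
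fresh for $P$ and for the received names. By Lemma~\ref{lem:basic}(2), a commitment
of $P$ can be \emph{aligned} with it: renamed so that $B$ consists of $\tilde b_P$
and new names, and $\val S\cong\Psi_P$. Our tests for $P\pl Q$ use
$\Psi\cdot(S\cdot S_Q)$. This entails the same conditions as
$(\Psi_Q\otimes\Psi)\cdot S$, which is the product used for the premise of the
earlier \rl{Par} or \rl{Com}. For the provenance semantics, both inductions below
also maintain that the provenance is the subject of the move under the binders $B$,
with $\tilde b_P$ listed first. Each rule adds the same binders on both sides.

To pass from a commitment to an earlier transition, use induction on its
derivation, for all $\Psi$ and all label subjects. Each of \rl{In}, \rl{Out},
\rl{Case}, \rl{Rep} and \rl{Par} becomes the rule of the same name. The original
\rl{In} needs Channel Symmetry, and \rl{Par} uses $Q\equiv(\nu A)Q^\circ$. The rule
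\rl{Res} becomes \rl{Open} if the name occurs in an output object, and \rl{Scope}
otherwise. In \rl{Com}, let $M_0$ and $K_0$ be the subjects of the output and input
moves. By Lemma~\ref{lem:basic}(1), $B\fr K_0$ and $B'\fr M_0$. Apply the induction
hypothesis to $P$ with label subject $K_0$ and to $Q$ with label subject $M_0$. The
provenance rule now applies, and so does the original rule, by Channel Symmetry.
The derivatives agree by Lemmas~\ref{lem:basic}(1) and~\ref{lem:scope}.

For the converse, use induction on the earlier derivation. The same correspondence
handles every rule except \rl{Com}. There the induction hypothesis gives an output
commitment of $P$ with subject $M_0$ and an input commitment of $Q$ with subject
$K_0$. Align the first. Its tests are unaffected, since both its old and its new
binders are fresh for $\Psi,\Psi_Q,P,M$. Its object is now $N$ with $\tilde a$
renamed to some $D\subseteq B$.

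Apply to the second commitment a permutation that fixes $\n(Q)$ and
$\n(N)\setminus\tilde a$, sends $\tilde a$ to $D$, and sends its binders to
$\tilde b_Q$ and new names so as to align it. Such a permutation exists by the side
conditions of \rl{Com}, because $\n(N)\setminus\tilde a\subseteq\n(P)$. By
Lemma~\ref{lem:basic}(1), on the product, conditions and subject it only renames
binders. These remain fresh for $\Psi,\Psi_P,Q,K$, so again the tests are
unaffected. The objects now agree and our \rl{Com} applies, with a derivative that
is $\equiv(\nu\tilde a)(P'\pl Q')$ once its binders are restricted.

It remains to check $M_0\con K_0$. In the provenance semantics $M=K_0$, so this is
the test already made by the output. In the original semantics we have $M_0\con M$,
$M\con K$ and $K\con K_0$, and we use Channel Transitivity.
\end{proof}

\section{Bisimilarity}\label{sec:bisim}

\subsection{Definition}

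\begin{definition}[Bisimulation]\label{def:bisim}
A \emph{bisimulation} is a set $\R$ of triples $(E,P,Q)$ such that each member
satisfies the following.
\begin{enumerate}
\item $E\rhd P\vdash\varphi$ iff $E\rhd Q\vdash\varphi$, for all $\varphi$.
\item $(E,Q,P)\in\R$.
\item $(E',P,Q)\in\R$ whenever $E\sqsubseteq E'$.
\item If $E\rhd P\tr\alpha P'$ and $\bn(\alpha)\fr Q$, then $E\rhd Q\tr\alpha Q'$
for some $Q'$ with $(E,P',Q')\in\R$.
\end{enumerate}
We write $P\bis_EQ$ if $(E,P,Q)$ belongs to a bisimulation, and $\bis$ for
$\bis_\hole$.
\end{definition}

The definition in \cite{BJPV,AP} has an assertion $\Psi$ in place of $E$. Its first
clause compares the frames $\Psi\otimes\F(P)$ and $\Psi\otimes\F(Q)$, and its third
passes from $\Psi$ to every $\Psi\otimes\Psi'$.

That third clause is too weak as soon as Commutativity is dropped. Let assertions
be words over $\{p,q\}$ under concatenation, with a condition ``begins with $w$''
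for each word $w$, and let all terms be connected. The other five requisites hold.
Let $\varphi$ be ``begins with $p$'', let $\beta,\gamma$ be outputs with different
objects, and take the following pair from \cite[Section 5.1]{BJPV}:
\[
P=\ifth{\varphi}{\beta.\ifth{\varphi}{\beta.\nil}},\qquad
Q=\ifth{\varphi}{\beta.\beta.\nil}.
\]
They are bisimilar in the earlier sense, since extension on the right preserves
$\varphi$. But for $R=\gamma.\ass q\pl\ass p$, the agent $Q\pl R$ has the trace
$\beta\gamma\beta$ and $P\pl R$ does not.

The relation $\bis$ is equivariant. Each $\bis_E$ contains $\equiv$ and is an
equivalence; for transitivity, first make the extruded names fresh for the middle
agent. We use two standard proof methods.
\begin{itemize}
\item[(U)] Suppose an equivariant $\R$ satisfies clauses (1)--(3), and satisfies (4)
with $P'$ and $Q'$ replaced by $\bis_E$-equivalent agents in the final triple. Then
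$\R$ is contained in bisimilarity, because composing it with $\bis_E$ on both sides
gives a bisimulation.
\item[(G)] Suppose $P$ and $Q$ are guarded, and in each $E'\sqsupseteq E$ they match
each other's transitions with derivatives related by $\bis_{E'}$. Then $P\bis_EQ$,
because adding these triples and their mirror images to bisimilarity gives a
bisimulation.
\end{itemize}

\begin{theorem}[Conservativity]\label{thm:cons}
In a balanced psi-calculus let $\Psi\cong\val{E[\epsilon]}$. Then $P\bis_EQ$ iff $P$
and $Q$ are bisimilar under $\Psi$ according to the definitions of~\cite{AP}. If
Channel Symmetry and Transitivity hold, the same is true of the definitions
of~\cite{BJPV}.
\end{theorem}

\begin{proof}
Say that $E$ and $\Psi$ correspond if $\Psi\cong\val{E[\epsilon]}$. By
Proposition~\ref{prop:balanced}, $E[S]$ and $\Psi\cdot S$ then entail the same
conditions for all $S$. So the first clauses agree, and by
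Proposition~\ref{prop:trans} the transitions agree up to $\equiv$ and renaming of
extruded names. Every extension of $E$ corresponds to some $\Psi\otimes\Psi'$, and
$\Psi\otimes\Psi'$ corresponds to the extension $E\cdot\Psi'$. Transporting $\bis$
along the correspondence therefore gives an earlier bisimulation. Transporting the
earlier bisimilarity gives a relation to which (U) applies.
\end{proof}

\subsection{Algebraic properties}

The four theorems of this subsection hold in every psi-calculus in the sense of
Definition~\ref{def:par}.

\begin{theorem}\label{thm:pres}
For every environment $E$, and whenever the agents are well formed:
\begin{enumerate}
\item $P\bis_EQ$ implies $P\pl R\bis_EQ\pl R$ and $R\pl P\bis_ER\pl Q$.
\item $P\bis_EQ$ and $a\fr E$ imply $(\nu a)P\bis_E(\nu a)Q$.
\item $P\bis_EQ$ implies ${!P}\bis_E{!Q}$.
\item If $P_i\bis_EQ_i$ for all $i$, then
  $\cas{\tilde\varphi}{\tilde P}\bis_E\cas{\tilde\varphi}{\tilde Q}$.
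\item $P\bis_EQ$ implies $\overline MN.P\bis_E\overline MN.Q$.
\item If $P[\tilde x:=\tilde L]\bis_EQ[\tilde x:=\tilde L]$ for all $\tilde L$, then
  $\underline M(\lambda\tilde x)N.P\bis_E\underline M(\lambda\tilde x)N.Q$.
\end{enumerate}
\end{theorem}

As in~\cite{BJPV}, let $P\sim_EQ$ mean that $P\sigma\bis_EQ\sigma$ for every finite,
possibly empty, sequence $\sigma$ of substitutions. Write $\sim$ for $\sim_\hole$.

\begin{theorem}\label{thm:cong}
The relation $\sim$ is a congruence. More generally, $\sim_E$ is preserved by every
operator whose binders are fresh for $E$.\footnote{The freshness proviso must also
be understood in \cite[Theorem 5.7]{BJPV}. Take a single term, connected to itself,
and let assertions be finite sets of names under union. Let the conditions be $\top$
and the names, with $\Psi\vdash a$ iff $a\in\Psi$. Substitution for $a$ turns the
condition $a$ into $\top$ and deletes $a$ from assertions. Under $\{a\}$ the agents
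$\ifth{a}{\beta.\nil}$ and $\beta.\nil$ are bisimilar after any substitutions, but
not after restricting $a$.}
\end{theorem}

\begin{theorem}\label{thm:laws}
The following eight laws hold.
\[
\begin{array}{rcll}
P&\sim&P\pl\nil\\
(\nu a)\nil&\sim&\nil\\
(\nu a)(\nu b)P&\sim&(\nu b)(\nu a)P\\
P\pl(\nu a)Q&\sim&(\nu a)(P\pl Q)&\text{if }a\fr P\\
\overline MN.(\nu a)P&\sim&(\nu a)\overline MN.P&\text{if }a\fr M,N\\
\underline M(\lambda\tilde x)N.(\nu a)P&\sim&(\nu a)\underline M(\lambda\tilde x)N.P
  &\text{if }a\fr\tilde x,M,N\\
\cas{\tilde\varphi}{\widetilde{(\nu a)P}}&\sim&(\nu a)\cas{\tilde\varphi}{\tilde P}
  &\text{if }a\fr\tilde\varphi\\
!P&\sim&P\pl{!P}
\end{array}
\]
\end{theorem}

The other two laws of \cite[Theorem 5.8]{BJPV} are commutativity and associativity
of parallel composition. They are instances of a general criterion.

\begin{theorem}\label{thm:shape}
Let $s$ and $t$ be shapes in the same variables. Then $s(\tilde P)\sim t(\tilde P)$
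for all agents $\tilde P$ iff $E[s(\tilde S)]$ and $E[t(\tilde S)]$ entail the same
conditions for all $E$ and $\tilde S$. In particular, parallel composition is
commutative modulo $\sim$ iff $\otimes$ is commutative modulo $\cong$, and likewise
for associativity.
\end{theorem}

We prove the laws first, since the congruence proof uses one of them.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Assume the criterion. Consider all triples
$(E,(\nu H)s(\tilde P),(\nu H)t(\tilde P))$ and their mirror images. By
Lemma~\ref{lem:assembly} and \rl{Res}, the commitments of the two agents
correspond. They differ only in having $s(\tilde S)$ and $s(\tilde P')$ in place of
$t(\tilde S)$ and $t(\tilde P')$. They therefore pass the same tests, and the
triples form a bisimulation. Shapes commute with substitution, so
$s(\tilde P)\sim t(\tilde P)$.

Conversely, choose flat agents $P_i$ with $S_{P_i}=S_i$ and apply clauses (3) and
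(1). For commutativity and associativity the criterion is trivial when some $S_i$
is empty, and otherwise it depends only on the values $\val{S_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
With bound names chosen fresh, substitution takes an instance of a law to an
instance of the same law. So it suffices to treat $\bis$. The first law follows from
Theorem~\ref{thm:shape} and the next three from Lemma~\ref{lem:scope}. In the last
four both sides are guarded, and we use (G). For case and replication the two sides
have the same non-idle commitments. For output they have the same labels and the
derivative $(\nu a)P$. For input, take $a$ fresh for the received term
$N[\tilde x:=\tilde L]$. Then $a\fr\tilde L$ by (S1), and both derivatives are
$(\nu a)(P[\tilde x:=\tilde L])$.
\end{proof}

The main work is in parts (1)--(3) of Theorem~\ref{thm:pres}. Since components
cannot be regrouped, we must reason about the whole tree around an agent. A
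\emph{context} $\C$ is an agent with one hole $\hole$, which lies below parallel
compositions only. We treat the hole like an assertion agent with empty support and
sole commitment $\cm{\hole,\emptyset,\iota,\hole}$. In a commitment of a context the
product is then an environment and the derivative is a context, and
Lemmas~\ref{lem:basic} and~\ref{lem:assembly} apply. By Lemma~\ref{lem:scope}, any
context can be flattened: $\C[P]\equiv(\nu A)\C^\circ[P]$ when $A\fr P$.

The next lemma shows that a context sees an agent only through its entailments and
transitions.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $\C$ be a flat context and $F=E[S_\C]$. Then $E\rhd\C[P]\vdash\varphi$ iff
$F\rhd P\vdash\varphi$. Up to $\equiv$ on $X$, the transitions
$E\rhd\C[P]\tr\alpha X$ are exactly the following.
\begin{enumerate}
\item[(a)] $F\rhd P\tr\alpha P'$ with $\bn(\alpha)\fr\C$, and $X=\C[P']$.
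\end{enumerate}
In the other cases $\C\succ(\nu B')\cm{S_\C,\Delta,\mu,\C'}$, where $B'\fr E,\C,P$
and $F\rhd P\vdash\varphi$ for all $\varphi\in\Delta$.
\begin{enumerate}
\item[(b)] $\alpha$ is obtained from $\mu$ and $B'$ as in
Definition~\ref{def:trans}, with the connectivity condition $\chi$, if there is one,
tested by $F\rhd P\vdash\chi$; and $X=(\nu B'\setminus\bn(\alpha))\C'[P]$.
\item[(c)] $\mu=\overline MN$ and $F\rhd P\tr{\underline MN}P'$; and $\alpha=\tau$,
$X=(\nu B')\C'[P']$.
\item[(d)] $\mu=\underline KN$ and $F\rhd P\tr{\overline K(\nu D)N}P'$ with
$D\fr\C$; and $\alpha=\tau$, $X=(\nu B'\cup D)\C'[P']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:assembly} to $\C[P]$ and to $\C$. The commitments of $\C[P]$
are exactly
\[
(\nu B\cup B')\cm{S_\C[S],\;\Gamma\cup\Delta\cup\Gamma_0,\;\mu_0,\;\C'[P_1]},
\]
where $P\succ(\nu B)\cm{S,\Gamma,\mu_1,P_1}$ and
$\C\succ(\nu B')\cm{S_\C,\Delta,\mu,\C'}$, the moves $\mu_1,\mu$ combine to
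$(\mu_0,\Gamma_0)$, and $B,B'$ are disjoint and fresh for $\C$, $P$ and
$\rn(\mu_0)$. All tests are made against $E[S_\C[S]]=F[S]$. The idle case gives the
first claim.

For a transition, $B$ and $B'$ are also fresh for $E$ and the label subject. By
Lemma~\ref{lem:basic}(1), $B$ is fresh for $\Delta$ and for the subject of $\mu$. By
Lemma~\ref{lem:basic}(2), a condition $\varphi$ with $B\fr\varphi$ is entailed by
$F[S]$ iff $F\rhd P\vdash\varphi$. This accounts for $\Delta$ and $\chi$.

Case (a) is $\mu=\iota$. Case (b) is $\mu_1=\iota$, where $(\nu B)P_1\equiv P$. In
the two communication cases, the condition in $\Gamma_0$ is precisely the
connectivity test for a transition of $P$ whose label carries the subject of $\mu$.
This gives (c) and (d).

By Lemma~\ref{lem:basic}(1), a name of $B$ can occur in $\C'$ only by being
received. This happens only in (d), and only for names in $D$. So by
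Lemma~\ref{lem:scope} the restrictions on the names that $P$ does not extrude can be
moved to the hole, which gives the stated forms of $X$. Conversely, in a given
transition of $P$ those names can be chosen new, and each step above can be
reversed.
\end{proof}

\begin{lemma}\label{lem:static}
Let $\C$ be flat, $H\fr E$ and $P\bis_{E[S_\C]}Q$. Then
$(\nu H)\C[P]\bis_E(\nu H)\C[Q]$.
\end{lemma}

\begin{proof}
We apply (U) to the set of all triples of this form, which is equivariant and
symmetric. Since $H\fr E$, we may rename $H$ to new names throughout $\C$, $P$ and
$Q$ without losing the hypothesis. Clause (1) then follows from
Lemma~\ref{lem:decomp}, and clause (3) from $E[S_\C]\sqsubseteq E'[S_\C]$.

For clause (4), take $H$ fresh for the subject and received names of the label. By
\rl{Res}, the transition arises, up to renaming of extruded names, from a transition
of $\C[P]$. The names of $H$ that occur in an output object are extruded, and the
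others are restricted in the derivative. So it suffices to match the transition of
$\C[P]$, with its bound names chosen fresh for $Q$.

Put $F=E[S_\C]$. Each case of Lemma~\ref{lem:decomp} uses only entailments of $P$ in
$F$ and at most one transition of $P$ in $F$, and $Q$ matches these. Up to $\equiv$
the two derivatives are thus $(\nu H')\C'[P']$ and $(\nu H')\C'[Q']$, with $H'\fr E$
and $P'\bis_FQ'$. By adding new names to $H'$ we can make $\C'$ flat.
Lemma~\ref{lem:basic}(3) gives $S_\C\sqsubseteq S_{\C'}$. Hence
$F\sqsubseteq E[S_{\C'}]$ and $P'\bis_{E[S_{\C'}]}Q'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
For (1), use Lemma~\ref{lem:static} with $\C=\hole\pl R^\circ$ or
$\C=R^\circ\pl\hole$, and with $H$ the top-level binders of $R$. Its hypothesis holds
because $E\sqsubseteq E[S_\C]$. For (2), take $\C=\hole$. Parts (4)--(6) follow from
(G). For (4), note that the branches are guarded, so the transitions of a case in
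$E'$ are those of the branches whose guards are entailed by $E'[\epsilon]$.

For (3), we apply (U) to the set $\R$ of triples
\[
\bigl(E,\;(\nu H)\C[!P],\;(\nu H)\C[!Q]\bigr),
\]
where $\C$ is flat, $H\fr E$, the agents $P,Q$ are guarded, and $P\bis_FQ$ for
$F=E[S_\C]$. Clauses (1)--(3) hold as in Lemma~\ref{lem:static}, since
$S_{!P}=S_{!Q}=\epsilon$.

Define contexts $\U_0=\hole$ and $\U_{n+1}=P\pl\U_n$. Every commitment of $!P$ is
obtained from a commitment of some $\U_n$ by putting $\epsilon$ in the hole of the
product and $!P$ in the hole of the derivative. This follows by induction on the
derivation. The idle commitment has $n=0$. Any other comes by \rl{Rep}, preceded by
\rl{Par} or \rl{Com}, from a commitment of $P$ and a commitment of $!P$ with a
shorter derivation.

Thus a transition $\alpha$ of $(\nu H)\C[!P]$ comes from a commitment of some
context $\C[\U_n]$. Its product is $S_\C$, because $P$ is guarded. Choose its
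binders fresh for $Q$. Up to $\equiv$ the derivative is $(\nu H')\C'[!P]$, with
$\C'$ flat, $H'\fr E$ and $S_\C\sqsubseteq S_{\C'}$. Putting an idle $!Q$ in the hole
changes no test, so up to $\equiv$
\[
E\rhd(\nu H)\C[\U_n[!Q]]\tr\alpha(\nu H')\C'[!Q].
\]
The two derivatives form a triple of $\R$. Moreover $\U_n[!Q]\bis_F{!Q}$ for all $n$.
Indeed, by induction, part (1) and Theorem~\ref{thm:laws},
\[
P\pl\U_n[!Q]\;\bis_F\;P\pl{!Q}\;\bis_F\;Q\pl{!Q}\;\bis_F\;{!Q}.
\]
By Lemma~\ref{lem:static}, $(\nu H)\C[!Q]$ matches the displayed transition up to
$\bis_E$. So (U) applies, and (3) is the case $\C=\hole$, $H=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
Fix a sequence $\sigma$ and rename the binders of the operator to new names. Since
they were fresh for $E$, the renamed operands are still related by $\sim_E$. Now
$\sigma$ distributes over the operator and Theorem~\ref{thm:pres} applies. For input,
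use the hypothesis for $\sigma$ followed by $[\tilde x:=\tilde L]$.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The exact requisites}

Say that a relation on agents \emph{respects frames} if related agents have
equivalent frames. Under the requisites of~\cite{BJPV}, bisimilarity does so by its
first clause.

\begin{theorem}\label{thm:exact}
For every psi-calculus the following are equivalent.
\begin{enumerate}
\item It is balanced.
\item The congruence $\sim$ respects frames and satisfies all ten structural laws.
\item With the definitions of~\cite{AP}, Theorems~\ref{thm:pres}
and~\ref{thm:cong} hold with assertions in place of environments, and the congruence
respects frames and satisfies all ten laws.
\item Some equivalence on agents respects frames, is preserved by parallel
composition, and makes it commutative and associative with unit $\nil$.
\end{enumerate}
Under Channel Symmetry and Transitivity, the definitions of~\cite{BJPV} may be used
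in (3). None of the four equations in (1) follows from the other three.
\end{theorem}

\begin{proof}
Assume (1). The ten laws follow from Proposition~\ref{prop:balanced} and
Theorems~\ref{thm:laws} and~\ref{thm:shape}. Also $\Psi_P\cong\val{S_P}$, so $\F(P)$
entails $\varphi$ iff $\hole\rhd P\vdash\varphi$. This gives (2).
Theorem~\ref{thm:cons}, used with $E=\Psi\cdot\hole$ and with $E=\hole$, then gives
(3). Each of (2) and (3) implies (4).

Assume (4). The equivalence relates $(P_1\pl P_2)\pl(P_3\pl P_4)$ and
$(P_1\pl P_3)\pl(P_2\pl P_4)$. Instantiate this law and the three monoid laws with
assertion agents, and compare frames. This gives the four equations.

For independence we use assertions without names. Any equivalence on them is
realised as $\simeq$ by taking $\top$ and its classes as the conditions. In each row
below the named equation fails and the other three hold.
\[
\begin{array}{lllll}
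\text{Fails}&\mathbf A&x\otimes y&\one&x\simeq y\\ \hline
\text{Identity}&\mathbb N&x+y&1&x=y\\
\text{Commutativity}&\{0,1\}&x&0&x=y\\
\text{Associativity}&\mathbb Z&2(x+y)&0&\text{both or neither are }0\\
\text{Interchange}&\{p,q,r,s\}^*&\text{concatenation}&\text{empty word}
  &x\text{ is a rotation of }y
\end{array}
\]
In the third row $(1\otimes(-1))\otimes0=0$ while $1\otimes((-1)\otimes0)=-2$. In the
fourth, $pqrs$ is not a rotation of $prqs$.
\end{proof}

So Compositionality is not necessary, by the quorum example, but it cannot simply be
deleted, by the last row.

If one gives up respect for frames, the whole theorem is available without
requisites. The proofs of Theorems~\ref{thm:pres}--\ref{thm:laws}, and of the
criterion in Theorem~\ref{thm:shape}, use nothing about the relation $S\vdash\varphi$
except equivariance. We may therefore redefine it to hold when some reordering and
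rebracketing of $S$ has a value that entails $\varphi$. The criterion then holds for
all shapes, and we get a congruence satisfying all ten laws. For balanced calculi
this changes nothing. In general it discards the positional information on which the
first two examples of Section~\ref{sec:examples} depend, and we do not adopt it.

\subsection{The coarsest congruence}

A relation can always be made a congruence by making it very fine. We now show that
Definition~\ref{def:bisim} does not owe its properties to this. Let \emph{plain
bisimilarity} $\asymp$ be the largest relation satisfying clauses (2) and (4) in the
single environment $\hole$. It is the ordinary strong bisimilarity of the transition
system and makes no mention of assertions. It is an equivalence containing $\bis$.

\begin{definition}
A psi-calculus \emph{can always pass names} if the following hold.
\begin{itemize}
\item[(N1)] For each assertion $\Psi$ and finite set of names $H$ there are $M,K$
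with $H\fr M,K$ and $\Psi\vdash M\con K$.
\item[(N2)] Names are terms, $a[a:=L]=L$, and each substitution
$[\tilde a:=\tilde a]$, including the empty one, is the identity.
\end{itemize}
An agent is \emph{image-finite} if every agent reachable from it, through
transitions in any environments, has finitely many $\alpha$-derivatives in $E$ up to
$\bis_E$, for each $E$ and $\alpha$.
\end{definition}

The pi-calculus and fusion instances of~\cite{BJPV} can always pass names. If each
pattern matches each term in finitely many ways, all agents without replication are
image-finite.

\begin{theorem}\label{thm:coarsest}
Let $P$ and $Q$ be image-finite agents of a psi-calculus that can always pass names.
Then $P\bis Q$ iff $\C[P]\asymp\C[Q]$ for all contexts $\C$.
\end{theorem}

The closest earlier results are \cite[Theorem 5.3]{BJPV} and the barbed
characterisation \cite[Theorem 3.19]{AP}. They need no image-finiteness, but they
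assume the abelian monoid and allow a new context after every step. Here the context
is chosen once. Building it from a finite distinguishing experiment is a classical
method~\cite{HM,MS}. The additional task is to place every assertion in advance at
the position where it may later be needed.

\begin{proof}
One direction is Theorem~\ref{thm:pres}(1). For the other, suppose that $P\bis Q$
fails.

\smallskip\noindent\emph{Refutations.}
A refutation is a finite tree whose nodes $u$ carry triples $(E_u,P_u,Q_u)$. After
possibly exchanging its two agents, each node is of one of three kinds.
\begin{itemize}
\item A \emph{test} is a leaf with a condition $\varphi_u$ that is entailed in $E_u$
by $P_u$ but not by $Q_u$.
\item An \emph{extension} has one child $(E',P_u,Q_u)$, where $E'$ adds one leaf
$\Psi_u$ to $E_u$.
\item An \emph{action} has a transition $E_u\rhd P_u\tr\alpha P'$ with
$\bn(\alpha)\fr Q_u$. Its children are $(E_u,P',Q_i')$ for $1\le i\le k$, where
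$k\ge0$ and the $Q_i'$ are $\alpha$-derivatives of $Q_u$ that represent all of them
up to $\bis_{E_u}$.
\end{itemize}
The triples of image-finite agents that have no refutation form a bisimulation: the
three kinds of node give clauses (1), (3) and (4) respectively. So $(\hole,P,Q)$ has
a refutation. By renaming from the root downwards, we arrange that names extruded at
a node occur only in its transition and below it.

\smallskip\noindent\emph{Cells.}
Let $u$ be a test or an extension, and let $h_1,\dots,h_m$ be the names extruded
above it. By (N1), applied to $\val{E_u[S_{P_u}]}$, there are $M_u,K_u$ that contain
no name extruded in the tree and satisfy $E_u\rhd P_u\vdash M_u\con K_u$. Once these
are chosen for all $u$, take distinct new names $b_u,c_u$. The \emph{cell} of $u$ is
the guarded agent
\[
Z_u=\underline{K_u}(\lambda)b_u\,.\,\underline{K_u}(\lambda h_1)h_1\,.\,\cdots\,.\,
\underline{K_u}(\lambda h_m)h_m\,.\,Y_u ,
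\]
where $Y_u=\ifth{\varphi_u}{\overline{M_u}c_u.\nil}$ for a test and
$Y_u=\overline{M_u}c_u.\ass{\Psi_u}$ for an extension. The first prefix accepts only
the name $b_u$.

\smallskip\noindent\emph{The context.}
We build a flat context $\C$ from the hole and the cells. Let $\C_u$ be $\C$ with
$Z_v$ replaced by $\ass{\Psi_v}$ for each extension $v$ strictly above $u$. We want
$S_{\C_u}=E_u$ for every node $u$.

Start with $\hole$ and insert the cells of extensions from the root downwards. Suppose
$u$ replaces a subtree $T$ of $E_u$ by $T\cdot\Psi_u$. The leaves of $T$ correspond to
the hole or to cells already inserted. Let $W$ be the smallest subexpression of the
current context that contains them, and replace $W$ by $W\pl Z_u$. For $\Psi_u\cdot T$
use $Z_u\pl W$ instead. Since $T$ is a subtree of $E_u$, the expression $W$ contains
no other leaf of $E_u$. So the child of $u$ gets the right environment. Environments
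that do not use $Z_u$ are unaffected, because $S_{Z_u}=\epsilon$. The cells of tests
are inserted anywhere.

\smallskip\noindent\emph{Descent.}
We show that $\C_u[P_u]\asymp\C_u[Q_u]$ implies the same statement for some child of
$u$. As the tree is finite, $\C[P]\asymp\C[Q]$ is then impossible.

Let $u$ be an action. Its extruded names are bound in the cells of nodes below $u$
and occur nowhere else in $\C_u$. By Lemma~\ref{lem:decomp}(a), $\C_u[P_u]$ performs
$\alpha$ and becomes $\C_u[P']$. The only non-idle moves of $\C_u$ are inputs of
names $b_v$, which are fresh for $\alpha$ and $Q_u$. So cases (b)--(d) cannot supply
the answer, which must lead to $\C_u[Q']$ for an $\alpha$-derivative $Q'$ of $Q_u$.
For some $i$ we have $Q'\bis_{E_u}Q_i'$, and hence $\C_u[Q']\bis\C_u[Q_i']$ by
Lemma~\ref{lem:static}. Therefore $\C_u[P']\asymp\C_u[Q_i']$.

Let $u$ be a test or an extension. By (N2) and the choice of $M_u,K_u$, the agent
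$\C_u[P_u]$ can run $Z_u$ to its end, with the labels
\[
\underline{M_u}b_u,\quad\underline{M_u}h_1,\quad\dots,\quad\underline{M_u}h_m,\quad
\overline{K_u}c_u .
\]
Consider the answer of $\C_u[Q_u]$. The name $c_u$ occurs only in $Z_u$ and is not
received, so by Lemma~\ref{lem:basic}(1) the final output comes from $Z_u$. That
output lies behind $m+1$ input prefixes. Hence $Z_u$ performs all the inputs too, and
nothing else moves. By (N2) the substitutions it makes are identities. For a test we
get $E_u\rhd Q_u\vdash\varphi_u$, a contradiction. For an extension with child $v$ we
get $\C_v[P_u]\asymp\C_v[Q_u]$.
\end{proof}

Neither (N1) nor image-finiteness can be omitted, even when all six requisites hold.
If no terms are ever connected, then all agents are plainly bisimilar, whatever their
frames.

For image-finiteness, let the terms be generated from names and numerals $k$ by a
unary $f$, subject to $f(k)=0$ for all numerals, and let all terms be connected.
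Assertions are finite sets of numerals under union. The conditions are $\top$ and the
terms, with $\Psi\vdash M$ iff $M\in\Psi$. For an output $\beta$, put
\[
P=\underline c(\lambda x)f(x).\ifth{x}{\beta.\nil},\qquad
Q=\mathbf{case}\;\top:P\;[\,]\;\top:\underline c(\lambda)0.\nil .
\]
On receiving $0$ the agent $Q$ can become $\nil$, whereas $P$ becomes
$\ifth{k}{\beta.\nil}$ for some $k$, and the assertion $\{k\}$ enables this agent. So
$P\bis Q$ fails. But for any context $\C$ there is a $k$ that occurs in none of its
assertions. In the calculus that omits the assertions containing $k$ we have
$P\bis Q$, and hence $\C[P]\asymp\C[Q]$. The agents of that calculus have the same
transitions in $\hole$ in both calculi, so $\C[P]\asymp\C[Q]$ also holds in the full
one.

\section{Conclusion and Further Work}\label{sec:concl}

The congruence theorem for psi-calculi, scope extension and the unfolding of
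replication require nothing of the logic beyond equivariance. Algebraic assumptions
on assertions are needed only to obtain the corresponding laws for parallel
composition, and Theorem~\ref{thm:shape} says exactly which. For the earlier
definitions the minimal requisites on assertions are Identity, Associativity,
Commutativity and Interchange.

We have kept the syntax and the substitution laws of~\cite{BJPV} and treated only
strong bisimilarity. Unlike the congruence proofs in \cite{BJPV,AP}, ours have not
been machine checked. It would be useful to formalise them, to extend them to weak
bisimilarity, and to find a version of Theorem~\ref{thm:coarsest} that observes only
reductions and barbs.

\end{document}
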